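\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The supports of a Lagrangian fibration]{Perverse = Hodge for the supports of a Lagrangian fibration}
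\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decomposition theorem for a Lagrangian fibration divides the intersection cohomology of a primitive symplectic variety into pieces indexed by subvarieties of the base, the supports. We show that the perverse and Hodge numbers agree on each piece separately, with no assumption on the singularities or on the second Betti number. The reason is that each piece is a module over a large subalgebra of the Looijenga--Lunts--Verbitsky algebra. We then determine the intersection cohomology, with its natural coefficients, of every support that meets the regular part of the base. It is modelled on a finite quotient of a product of an abelian variety and projective spaces.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

All varieties are defined over $\BC$.

\subsection{Lagrangian fibrations and their supports}
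A \emph{symplectic variety} is a normal variety whose regular part carries a holomorphic symplectic form $\sigma$ that extends to a resolution. Throughout, $M$ is a projective symplectic variety of dimension $2n$ which is \emph{primitive}: $H^1(M,\CO_M)=0$ and $\sigma$ spans $H^0(M_\reg,\Omega^2)$. This includes projective hyper-K\"ahler manifolds and irreducible symplectic varieties.

Let $\pi:M\to B$ be a Lagrangian fibration. The base is a normal projective variety of dimension $n$, all fibers have pure dimension $n$, and the general fiber is an abelian variety \cite[Theorem 3]{Sch}. The decomposition theorem \cite{BBD} gives
\begin{equation}\label{DT}
R\pi_*\IC_M[-n]\simeq\bigoplus_i\CP_i[-i],\qquad \CP_i=\bigoplus_{Z\subset B}\CP_{i,Z},
\end{equation}
where $\CP_{i,Z}$ is a semisimple perverse sheaf with strict support the irreducible closed subvariety $Z$. The finitely many $Z$ that occur are the \emph{supports} of $\pi$. If $Z$ has codimension $\delta$, we write
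\[
\CP_{\delta+k,Z}=\IC_Z(\CV_Z^k)
\]
for local systems $\CV^k_Z$ on a dense open subset $Z^\circ\subset Z$. The graded pieces of the perverse filtration decompose accordingly:
\begin{equation}\label{HZ}
\Gr^P_i\IH^{i+j}(M,\BQ)=\bigoplus_Z H_Z^{i,j},\qquad
H_Z^{i,j}=H^{j-n}(B,\CP_{i,Z})=\IH^{j-\delta}(Z,\CV_Z^{i-\delta}).
\end{equation}
We put $H_Z=\bigoplus_{i,j}H_Z^{i,j}$.

\subsection{Perverse = Hodge, support by support}
Shen and Yin \cite{SY} proved for nonsingular $M$ that the dimension of the left side of \eqref{HZ} is the Hodge number $h^{i,j}(M)$. Felisetti, Shen, and Yin asked whether this persists for the intersection cohomology of singular $M$ \cite[Question 0.3]{FSY}. Our first theorem says that the identity already holds for each summand on the right side.

\begin{thm}\label{thmA}
Let $Z$ be a support of a Lagrangian fibration $\pi:M\to B$. Each $H_Z^{i,j}$ is a Hodge substructure of $\Gr_i^P\IH^{i+j}(M,\BQ)$, and the following hold.
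\begin{enumerate}
\item[(a)] For all $i,j$ we have
\[
\dim H_Z^{i,j}=h^{i,j}(H_Z).
\]
\item[(b)] The Hodge structures $H_Z^{i,j}$ and $H_Z^{j,i}$ have the same Hodge numbers. In particular, for all $j,k$,
\[
\dim\IH^j(Z,\CV_Z^k)=\dim\IH^k(Z,\CV_Z^j).
\]
\end{enumerate}
\end{thm}

Both $M$ and $B$ may be singular, and $b_2(M)$ is unrestricted. The identity of \cite[Question 0.3]{FSY} is the sum of the identities (a) over all $Z$. To our knowledge, the statement for an individual support is new even for nonsingular $M$.

\subsection{The cohomology of a support}
For irreducible symplectic $M$, the base $B$ has the intersection cohomology of $\BP^n$ \cite[Theorem 0.1 (c)]{FSY}. Theorem \ref{thmA} lets us find the corresponding statement for the smaller supports.

Suppose that $Z$ meets $B_\reg$, and let $d=\dim Z$. By Ng\^o's support theorem, in the form proved by de Cataldo, Kim, and Schnell \cite{dCKS} and recalled in Section \ref{recall}, we have after shrinking $Z^\circ$
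\begin{equation}\label{string}
\CV_Z^k\simeq\CL_Z\otimes\textstyle\bigwedge^k\CV.
\end{equation}
Here $\CL_Z$ is a local system with finite monodromy, and $\CV$ is the first cohomology of an abelian scheme $A\to Z^\circ$ of relative dimension $d$. Let $A_0$ be the isotrivial part of $A$, that is, its largest constant abelian subscheme over a sufficiently large finite \'etale cover of $Z^\circ$. Fix $b\in Z^\circ$.

\begin{thm}\label{thmB}
Let $Z$ be a support meeting $B_\reg$. There are positive integers $d_1,\dots,d_r$, with $r\geq0$ and $\dim A_0+\sum d_a=d$, such that:
\begin{enumerate}
\item[(a)] the connected algebraic monodromy group of $\CV_\BC$ is $\prod_a\mathrm{Sp}_{2d_a}(\BC)$;
\item[(b)] there is an isomorphism of graded complex vector spaces
\[
\IH^*(Z,\CL_Z)_\BC\simeq\Big(\CL_{Z,b}\otimes H^*\big(A_0\times\BP^{d_1}\times\dots\times\BP^{d_r},\BC\big)\Big)^G.
\]
Here $G$ is a finite quotient of $\pi_1(Z^\circ,b)$. It acts by monodromy on $\CL_{Z,b}$ and $H^*(A_0)$, and it permutes the projective spaces as it permutes the factors in \textup{(a)}.
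\end{enumerate}
\end{thm}

\begin{cor}\label{corC}
Let $Z$ be a support of dimension $d$ meeting $B_\reg$.
\begin{enumerate}
\item[(a)] If $A_0=0$, then $\IH^j(Z,\CL_Z)=0$ for odd $j$.
\item[(b)] Suppose that the monodromy of $\CV$ is Zariski dense in $\mathrm{Sp}_{2d}$. Then $\IH^*(Z,\CL')=0$ for every nontrivial irreducible summand $\CL'$ of $\CL_Z$. If $\CL_Z$ has a trivial summand, then $\IH^*(Z,\BQ)\simeq H^*(\BP^d,\BQ)$.
\end{enumerate}
\end{cor}

The abelian factor, the products, and the permutations all occur for nonsingular $M$; see Section \ref{examples}.

\subsection{The LLV algebra}
Let $(-,-)$ be the Beauville--Bogomolov--Fujiki (BBF) form on $H^2(M,\BQ)$, and let $U$ be a hyperbolic plane. The Lefschetz $\mathfrak{sl}_2$-triples generate an action of the Looijenga--Lunts--Verbitsky (LLV) algebra $\fso(H^2(M,\BQ)\oplus U)$ on $\IH^*(M,\BQ)$; see Proposition \ref{LLV}. This action mixes the supports, already for an elliptic $K3$ surface with a reducible fiber. The main point of the paper is that a large subalgebra does not.

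Let $\lambda$ be the pullback of an ample class on $B$. It is isotropic. By subtracting a rational multiple of $\lambda$ from an ample class on $M$, we obtain an isotropic $\pi$-ample class $\eta$ with $(\eta,\lambda)\neq0$. Set
\[
N=\{x\in\langle\eta,\lambda\rangle^\perp\subset H^2(M,\BQ)\ :\ x|_{M_b}=0\text{ for all }b\in B\},\qquad W=\langle\eta,\lambda\rangle\oplus N.
\]

\begin{thm}\label{thmD}
The space $N$ is nondegenerate, and $N_\BC$ contains $\sigma$ and $\overline\sigma$. The class $\eta$ determines a splitting of the perverse filtration for which
\[
\IH^*(M,\BQ)=\bigoplus_ZH_Z
\]
is a decomposition into $\fso(W\oplus U)$-modules. If $M$ has Picard number $2$, it is a decomposition into modules over the whole LLV algebra.
\end{thm}

The idea is as follows. A class in $N$ vanishes locally over $B$. It therefore acts through extensions of perverse sheaves that are locally split, and a locally split extension between sheaves with different strict supports is split.

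\subsection{Earlier work and limitations}
The LLV algebra of a hyper-K\"ahler manifold was determined in \cite{LL,Ver}, and its use for perverse numbers is due to Shen and Yin \cite{SY}. For intersection cohomology, varieties with a symplectic resolution are treated in \cite{FSY}, and varieties with isolated or quotient singularities by Tighe \cite{Ti}. We need this action for arbitrary singularities, so we construct it in Sections \ref{sec1} and \ref{sec2}. These two sections are preparatory. They follow Tighe's strategy and use the idea of coherent intermediate extension from \cite{AB}. A related support condition for symplectic singularities appears in \cite[Appendix B]{Li}.

Schnell \cite{Schn} lifted ``perverse = Hodge'' to the derived category of a nonsingular base, for nonsingular $M$. The summands \eqref{string} go back to Ng\^o \cite{Ngo}; they were determined for fibrations of O'Grady's tenfold in \cite{dCRS}. Theorem \ref{thmB} (a) rests on the cubic of Donagi and Markman \cite{DM}. For $Z=B$, related results on variation and monodromy are in \cite{Bak} and \cite[Proposition 2.4]{FWZ}.

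Our results stop short of the strongest conjectural constraint on these numbers, the perverse-Hodge octahedron. For manifolds it is equivalent to Nagai's conjecture \cite{Mau}, and we do not prove it for singular irreducible symplectic varieties. Moreover, Theorem \ref{thmB} is only cohomological, and it does not cover supports contained in the singular locus of $B$.

\section{Symplectic hard Lefschetz}\label{sec1}

\subsection{Graded de Rham complexes}
Let $Y$ be a symplectic variety of dimension $2m$, or an analytic germ with symplectic singularities. It is Gorenstein with trivial canonical sheaf. Regarding $\IC_Y$ as a pure Hodge module, put
\[
K^p_Y=\mathrm{gr}^F_{-p}\mathrm{DR}(\IC_Y)[p-2m]\in D^b_{\mathrm{coh}}(Y).
\]
On $Y_\reg$ this is $\Omega^p$. We use the following standard properties; see \cite{Sai} and \cite[Section 4]{KS}.
\begin{enumerate}
\item[(K1)] For a projective resolution $\rho:\widetilde Y\to Y$, the decomposition theorem makes $K^p_Y$ a direct summand of $R\rho_*\Omega^p_{\widetilde Y}$.
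\item[(K2)] $\CH^q(K^p_Y)=0$ for $p+q>2m$.
\item[(K3)] $R\mathcal{H}om(K_Y^p,\CO_Y)\simeq K_Y^{2m-p}$.
\item[(K4)] On analytic stalks there is a spectral sequence
\[
E_1^{p,q}=\CH^q(K_Y^p)_y\Longrightarrow\CH^{p+q-2m}(\IC_Y)_y.
\]
\item[(K5)] For a manifold $S$, we have $K^p_{Y\times S}\simeq\bigoplus_aK^{p-a}_Y\boxtimes\Omega^a_S$.
\end{enumerate}
Choose $\rho$ to be an isomorphism over $Y_\reg$, and let $\widetilde\sigma$ be the extension of $\sigma$ to $\widetilde Y$. For $p\leq m$, property (K1) gives a morphism
\[
\varphi_p:K^p_Y\longrightarrow R\rho_*\Omega^p_{\widetilde Y}\xrightarrow{\ \widetilde\sigma^{m-p}\ }R\rho_*\Omega^{2m-p}_{\widetilde Y}\longrightarrow K_Y^{2m-p},
\]
which is an isomorphism on $Y_\reg$.

\subsection{A support estimate}
Let $X$ be a Noetherian Gorenstein scheme. We call $C\in D^b_{\mathrm{coh}}(X)$ \emph{small} if, at every point of codimension $c\geq2$, the stalks of $C$ and of $C^\vee=R\mathcal{H}om(C,\CO_X)$ lie in degrees at most $\lfloor c/2\rfloor-1$.

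\begin{lem}\label{rigid}
A morphism of small complexes which is an isomorphism at all points of codimension at most $1$ is an isomorphism.
\end{lem}

\begin{proof}
Suppose that its cone $Q$ is nonzero. Localize at a generic point of the support of $Q$. This point has codimension $c\geq 2$; put $e=\lfloor c/2\rfloor-1$. Then $Q$ lies in degrees $\leq e$, and $Q^\vee$ lies in degrees $\leq e+1$. Since $Q$ has cohomology of finite length, $H^i(Q)$ is Matlis dual to $H^{c-i}(Q^\vee)$. Hence $Q$ also lies in degrees $\geq c-e-1\geq e+1$, a contradiction.
\end{proof}

\begin{prop}\label{supp}
For all $p$ and all $q\geq1$, the support of $\CH^q(K^p_Y)$ has codimension at least $2q+2$. Consequently, every $\varphi_p$ is an isomorphism.
\end{prop}

\begin{proof}
By (K3), the first assertion says that the stalks of the $K^p_Y$ are small complexes over the local rings of $Y$. The second assertion then follows from Lemma \ref{rigid}.

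We prove the first assertion for analytic germs by induction on $m$, the case $m=0$ being trivial. The space $Y$ has a locally finite stratification by symplectic leaves. Near any point it is the product of the leaf through that point and a symplectic singularity; see \cite[Theorem 2.3]{Kal}, and \cite[Appendix A]{KaS} for the analytic statement. By (K5) and induction, the assertion holds away from the isolated points which are leaves. Let $y$ be such a point, and put
\[
R=\CO_{Y,y},\qquad C^p=(K^p_Y)_y,\qquad X=\operatorname{Spec}R\smallsetminus\{\mathfrak m\}.
\]
It remains to show that $H^q(C^p)=0$ for $q\geq m$. By (K2) we may assume $p+q\leq2m$.

Suppose first that $p+q<2m$. Then $p<m\leq q$. The complexes $C^p|_X$ are small, so $\varphi_p|_X$ is an isomorphism by Lemma \ref{rigid}. By local duality and (K3), the module $H^q_{\mathfrak m}(C^p)$ is dual to $H^{2m-q}(C^{2m-p})$, which is zero by (K2). Therefore the composition
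\[
H^q(C^p)\longrightarrow H^q(X,C^p)\xrightarrow{\ \varphi_p\ }H^q(X,C^{2m-p})
\]
is injective. It factors through $H^q(C^{2m-p})$, which vanishes by (K2) because $q>p$. Thus $H^q(C^p)=0$.

Now suppose that $p+q=2m$, and consider $E_1^{p,q}$ in (K4). All differentials leaving this position vanish by (K2). Those arriving at it start from $E_s^{p-s,q+s-1}$ with $s\geq1$, and these terms vanish by the previous paragraph. Hence $H^q(C^p)$ is a subquotient of $\CH^0(\IC_Y)_y=0$.
\end{proof}

\subsection{The global statement}
The group $H^2(M,\BQ)$ is a pure Hodge structure whose $(2,0)$-part is spanned by the class of $\sigma$ \cite{Sch,BL}.

\begin{cor}\label{sHL}
For $p\leq n$, the cup product
\[
\sigma^{n-p}:\IH^{p,q}(M)\longrightarrow\IH^{2n-p,q}(M)
\]
is an isomorphism.
\end{cor}

\begin{proof}
The splitting in (K1) comes from a splitting of $R\rho_*\BQ_{\widetilde M}$ in the derived category of Hodge modules. It makes $\IH^*(M)$ a direct summand of $H^*(\widetilde M)$, both as a Hodge structure and as an $H^*(M)$-module, and it identifies $\IH^{p,q}(M)$ with $H^q(M,K^p_M)$. The map in question is then $H^q(\varphi_p)$.
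\end{proof}

\section{The LLV algebra and perverse filtrations}\label{sec2}

\subsection{Construction of the action}
Write $V=H^2(M,\BC)$ and $\IH=\IH^*(M,\BC)$. Let $E_\alpha$ be the cup product with $\alpha\in V$, and let $h$ act on $\IH^k$ by $k-2n$. Whenever $\alpha$ satisfies hard Lefschetz, there is a unique $\mathfrak{sl}_2$-triple $(E_\alpha,h,F'_\alpha)$, and we set
\[
F_\alpha=\tfrac12(\alpha,\alpha)F'_\alpha.
\]
This defines a rational map $V\dashrightarrow\End(\IH)$, homogeneous of degree $1$ and defined over $\BQ$. For $\alpha,\beta\in V$, let $r_{\alpha,\beta}\in\fso(V)$ be the map $z\mapsto(\beta,z)\alpha-(\alpha,z)\beta$.

\begin{prop}\label{LLV}
The map $\alpha\mapsto F_\alpha$ is linear. The operators $E_\alpha$, $F_\alpha$, $h$, and
\[
R_{\alpha,\beta}=[E_\alpha,F_\beta]-\tfrac12(\alpha,\beta)h
\]
define an action of $\fso(H^2(M,\BQ)\oplus U)$ on $\IH^*(M,\BQ)$, in which $r_{\alpha,\beta}$ acts as $R_{\alpha,\beta}$. The operator $R_{\sigma,\overline\sigma}/(\sigma,\overline\sigma)$ acts on $\IH^{p,q}(M)$ by $(p-q)/2$.
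\end{prop}

\begin{proof}
Consider the locally trivial deformations $M_t$ of $M$. Their periods fill an open subset of the period quadric, and the projective $M_t$ are dense \cite{BL}. The family is topologically trivial \cite{AV}, so all the $M_t$ have the same $V$-module $\IH$. Let $\Sigma$ be the set of pairs $(u,v)=(\sigma_t,\overline\sigma_t)$, where $M_t$ is projective and $\sigma_t$ is a symplectic form on it. Let $\mathcal Q\subset V$ be the isotropic cone. The closure of $\Sigma$ contains an open piece of the maximal totally real submanifold $\{(u,\overline u)\}$ of $\mathcal Q\times\mathcal Q$, so $\Sigma$ is Zariski dense in $\mathcal Q\times\mathcal Q$. A general plane in $V$ is spanned by two isotropic vectors. Hence the pairs $(\alpha,\beta)$ contained in a plane $\langle u,v\rangle$ with $(u,v)\in\Sigma$ are Zariski dense in $V\times V$.

Fix $(u,v)\in\Sigma$, and let $h_u$ and $h_v$ act on $\IH^{p,q}(M_t)$ by $p-n$ and $q-n$. Corollary \ref{sHL} and its complex conjugate give $\mathfrak{sl}_2$-triples $(E_u,h_u,f_u)$ and $(E_v,h_v,f_v)$. An operator commuting with the first two members of an $\mathfrak{sl}_2$-triple commutes with the third. Applying this twice, we see that the two triples commute. Thus, for $\alpha=au+bv$ with $ab\neq0$,
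\[
F'_\alpha=a^{-1}f_u+b^{-1}f_v,\qquad F_\alpha=(u,v)(bf_u+af_v).
\]
So $F$ is additive on the plane $\langle u,v\rangle$. By density, $F_{\alpha+\beta}=F_\alpha+F_\beta$ as rational maps, and $F$ is linear.

For $\alpha=au+bv$ and $\beta=a'u+b'v$, the same formula gives
\begin{equation}\label{Rplane}
[F_\alpha,F_\beta]=0,\qquad R_{\alpha,\beta}=(u,v)(ab'-a'b)\,\frac{h_u-h_v}{2}.
\end{equation}
The cup product $V\otimes\IH\to\IH$ respects the Hodge decomposition of $M_t$. Hence conjugation by $\exp(s(h_u-h_v)/2)$ takes $E_z$ to $E_{gz}$, where $g=\exp(s\,r_{u,v}/(u,v))\in\mathrm{SO}(V)$. It fixes $h$, so it also takes $F_z$ to $F_{gz}$. Differentiating in $s$, we obtain
\begin{equation}\label{rel}
[R_{\alpha,\beta},E_z]=E_{r_{\alpha,\beta}(z)},\qquad[R_{\alpha,\beta},F_z]=F_{r_{\alpha,\beta}(z)}
\end{equation}
for all $z\in V$.

By density, the identities \eqref{rel}, $[F_\alpha,F_\beta]=0$, and $R_{\alpha,\beta}=-R_{\beta,\alpha}$ hold for all $\alpha,\beta\in V$. The Jacobi identity then gives
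\[
[R_{\alpha,\beta},R_{y,z}]=R_{r_{\alpha,\beta}(y),z}+R_{y,r_{\alpha,\beta}(z)}.
\]
Together with $[E_\alpha,E_\beta]=0$ and the grading by $h$, these are the bracket relations of
\[
\fso(V\oplus U)=V\oplus(\fso(V)\oplus\BC h)\oplus V.
\]
The last assertion is \eqref{Rplane} for $M_t=M$.
\end{proof}

For a nondegenerate subspace $V'\subset V$, the operators $E_\alpha$ and $F_\alpha$ with $\alpha\in V'$ generate the action of the subalgebra $\fso(V'\oplus U)$. Also, every $\alpha$ with $(\alpha,\alpha)\neq0$ satisfies hard Lefschetz, since $[E_\alpha,F_\alpha]=\frac12(\alpha,\alpha)h$.

\subsection{Hyperbolic pairs}
A \emph{hyperbolic pair} is a pair of isotropic classes $u,v\in V$ with $(u,v)\neq0$. For such a pair, let $\IH^{i,j}_{u,v}\subset\IH^{i+j}$ be the subspace on which $R_{u,v}/(u,v)$ acts by $(i-j)/2$. It does not change when $u$ and $v$ are rescaled. For the pair $\sigma,\overline\sigma$ we recover the Hodge decomposition.

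If $g\in\mathrm{Spin}(V)$, then
\begin{equation}\label{conj}
g\cdot\IH^{i,j}_{u,v}=\IH^{i,j}_{gu,gv}.
\end{equation}
All hyperbolic pairs are conjugate up to scaling, so $\IH=\bigoplus_{i,j\in\BZ}\IH^{i,j}_{u,v}$. By \eqref{rel}, the operators $E_u$, $E_v$, and $E_x$ for $x\in\langle u,v\rangle^\perp$ have bidegrees $(2,0)$, $(0,2)$, and $(1,1)$.

\begin{lem}\label{split}
The bigrading $\IH^{i,j}_{\eta,\lambda}$ is defined over $\BQ$, consists of Hodge substructures, and splits the perverse filtration:
\[
P_k\IH^e(M,\BC)=\bigoplus_{i\leq k}\IH^{i,e-i}_{\eta,\lambda}.
\]
\end{lem}

\begin{proof}
The operator $R_{\eta,\lambda}$ is rational. It commutes with $R_{\sigma,\overline\sigma}$ because the two planes are orthogonal. By \cite[Proposition 5.2.4]{dCM}, in the indexing of \cite[Section 1.2]{FSY},
\[
P_k\IH^e=\sum_{a\geq0}\big(\operatorname{Ker}E_\lambda^{\,n+k-e+a+1}\cap\operatorname{Im}E_\lambda^{\,a}\big)\cap\IH^e.
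\]
The operators $E_\lambda$ and $F_\eta/(\eta,\lambda)$ generate an $\mathfrak{sl}_2$-triple whose semisimple element acts on $\IH^{i,j}_{\eta,\lambda}$ by $j-n$. In any $\mathfrak{sl}_2$-module with raising operator $E$, the subspace $\sum_a\operatorname{Ker}E^{a+1-w}\cap\operatorname{Im}E^a$ is the sum of the weight spaces of weight at least $w$. Here $w=e-k-n$, and the condition $j-n\geq w$ reads $i\leq k$.
\end{proof}

\section{Supports and Proof of Theorems \ref{thmA} and \ref{thmD}}

\subsection{Classes that vanish on all fibers}

\begin{lem}\label{fibers}
The class $\sigma$ restricts to zero in $H^2(M_b,\BC)$ for every $b\in B$.
\end{lem}

\begin{proof}
Let $\widetilde F$ run over resolutions of the irreducible components $F$ of $M_b$. The kernel of $H^2(M_b)\to\bigoplus H^2(\widetilde F)$ has weights at most $1$, and $H^2(M)$ is pure of weight $2$. It therefore suffices to show that the holomorphic $2$-forms $\sigma|_{\widetilde F}$ vanish. This is clear if $n=1$.

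Let $n\geq2$, and let $\omega$ be an ample class on $M$. Choose $n$ hypersurfaces through $b$, of class a fixed multiple of the chosen ample class on $B$, which meet in a finite set. Since $\pi$ is equidimensional, their preimages meet properly. Thus a positive multiple of $\lambda^n$ is represented by an effective cycle containing every $F$. The Fujiki relation gives
\[
\int_M\lambda^n\sigma\overline\sigma\omega^{n-2}=0,
\]
because $\lambda$ is orthogonal to $\lambda$, $\sigma$, and $\overline\sigma$. Each component of the cycle contributes a nonnegative amount to this integral, and the contribution of $F$ is zero only if $\sigma|_{\widetilde F}=0$.
\end{proof}

\begin{prop}\label{key}
Let $x\in H^2(M,\BQ)$ restrict to zero on every fiber of $\pi$. Then $x\cup P_i\IH^*\subset P_{i+1}\IH^*$, and the induced map on graded pieces sends $H_Z^{i,j}$ to $H_Z^{i+1,j+1}$ for every support $Z$.
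\end{prop}

\begin{proof}
The class $x$ defines a morphism $\IC_M\to\IC_M[2]$. Fix an isomorphism \eqref{DT}. The direct image of this morphism has components
\[
x_{i,i'}^{Z,Z'}\in\Ext^{2+i-i'}(\CP_{i,Z},\CP_{i',Z'}).
\]
By proper base change, each $b\in B$ has an analytic neighborhood $O$ such that $x|_{\pi^{-1}(O)}=0$. The morphism $\IC_M\to\IC_M[2]$ is then zero over $O$. Hence every component $x_{i,i'}^{Z,Z'}$ is locally zero on $B$.

For $i'>i+2$ the components lie in negative Ext groups of perverse sheaves, which vanish. For $i'=i+2$ they are morphisms of perverse sheaves that are locally zero, so they vanish too. This proves the first assertion. It also shows that the induced map on graded pieces is given by the components with $i'=i+1$.

Let $Z\neq Z'$, and write $\CP=\CP_{i,Z}$ and $\CP'=\CP_{i+1,Z'}$. Let $\mathcal E^a$ be the cohomology sheaves of $R\mathcal{H}om(\CP,\CP')$. They vanish for $a<0$, so there is an exact sequence
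\begin{equation}\label{locglob}
0\longrightarrow H^1(B,\mathcal E^0)\longrightarrow\Ext^1(\CP,\CP')\longrightarrow H^0(B,\mathcal E^1).
\end{equation}
A section of $\mathcal E^0$ over an open set $O$ is a morphism $\CP|_O\to\CP'|_O$. Its image is a quotient of $\CP|_O$ and a subobject of $\CP'|_O$, and it is supported on $Z\cap Z'$. This set is nowhere dense in at least one of $Z$ and $Z'$. An intersection complex has no nonzero subobject or quotient supported on a nowhere dense closed analytic subset of its support. Hence $\mathcal E^0=0$.

The class $x_{i,i+1}^{Z,Z'}$ is locally zero, so it maps to zero in $H^0(B,\mathcal E^1)$. By \eqref{locglob} it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{thmD}}
By Lemma \ref{fibers}, the space $N_\BC$ contains $\sigma$ and $\overline\sigma$. Their orthogonal complement in $N_{\mathbb R}$ consists of real $(1,1)$-classes orthogonal to an ample class, so it is negative definite. Thus $N$ and $W$ are nondegenerate. The complement $W^\perp$ consists of rational $(1,1)$-classes orthogonal to $\eta$ and $\lambda$. It is therefore zero if $M$ has Picard number $2$.

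Using Lemma \ref{split}, identify the rational part of $\IH^{i,j}_{\eta,\lambda}$ with $\Gr_i^P\IH^{i+j}(M,\BQ)$. Then $\IH^*(M,\BQ)=\bigoplus_ZH_Z$ as graded vector spaces. The operators $E_\lambda$, $E_\eta$, and $E_x$ for $x\in N$ are bihomogeneous. They therefore agree with the maps they induce from $\Gr^P_i$ to $\Gr^P_i$, $\Gr^P_{i+2}$, and $\Gr^P_{i+1}$, respectively. Each of these maps preserves every $H_Z$:
\begin{enumerate}
\item[(i)] $\lambda$ acts on $H^*(B,\CP_i)$ as the cup product with a class on $B$;
\item[(ii)] $\eta$ acts through a morphism of perverse sheaves $\CP_i\to\CP_{i+2}$, which respects strict supports;
\item[(iii)] for $x\in N$, this is Proposition \ref{key}.
\end{enumerate}
Hence the projector onto $H_Z$ commutes with $h$ and with $E_w$ for all $w\in W$. It then commutes with $F_w$ whenever $(w,w)\neq0$, and by linearity for all $w\in W$. These operators generate $\fso(W\oplus U)$. \qed

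\subsection{Proof of Theorem \ref{thmA}}
The element $r_{\sigma,\overline\sigma}$ lies in $\fso(W_\BC)$. By Theorem \ref{thmD} and Proposition \ref{LLV}, the subspace $H_Z$ is a Hodge substructure in each degree. By Lemma \ref{split}, so is $H_Z^{i,j}=H_Z\cap\IH^{i,j}_{\eta,\lambda}$. Moreover, $\mathrm{Spin}(W_\BC)$ preserves $H_{Z,\BC}$.

For (a), Witt's theorem gives an isometry of $W_\BC$ taking $\BC\eta$ to $\BC\sigma$ and $\BC\lambda$ to $\BC\overline\sigma$. After precomposing with a reflection in $N_\BC$ if necessary, it has determinant $1$. By \eqref{conj}, a lift to $\mathrm{Spin}(W_\BC)$ maps $H^{i,j}_{Z,\BC}$ isomorphically onto $H_{Z,\BC}\cap\IH^{i,j}(M)$.

For (b), consider the isometry of $W_\BC$ which exchanges $\eta$ with $\lambda$, exchanges $\sigma$ with $\overline\sigma$, and fixes the orthogonal complement of these four classes. It has determinant $1$. By \eqref{conj}, a lift maps the $(p,q)$-part of $H_Z^{i,j}$ isomorphically onto the $(q,p)$-part of $H_Z^{j,i}$. Hodge symmetry gives the first assertion, and the second follows from \eqref{HZ}. \qed

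\section{Monodromy and Proof of Theorem \ref{thmB}}

\subsection{The abelian scheme of a support}\label{recall}
We use the following results of \cite[Theorems A and C]{dCKS}, applied to the restriction of $\pi$ over $B_\reg$.
\begin{enumerate}
\item[(S1)] Hamiltonian flows define an action of $T^*B_\reg$ on $\pi^{-1}(B_\reg)$. It factors through a faithful algebraic action of a smooth commutative group scheme $\mathcal G\to B_\reg$. The identity component $\mathcal G_b^\circ$ is the quotient of $T_b^*B$ by a discrete subgroup $\Lambda_b$.
\item[(S2)] Let $Z$ be a support meeting $B_\reg$. For general $b\in Z$, the maximal abelian quotient $A_b$ of $\mathcal G_b^\circ$ has dimension $d=\dim Z$. The local systems $\CV_Z^k$ have the form \eqref{string}, where $\CV_b=H^1(A_b,\BQ)$ and $\CL_Z$ has finite monodromy.
\end{enumerate}
The indexing in \eqref{string} is the one forced by relative hard Lefschetz. After shrinking $Z^\circ$, we may assume that it is smooth and contained in $B_\reg$, and that over it there is a Chevalley sequence
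\[
0\longrightarrow\mathcal R\longrightarrow\mathcal G^\circ|_{Z^\circ}\longrightarrow A\longrightarrow0,
\]
with $\mathcal R$ smooth and affine with connected fibers, and $A$ a polarized abelian scheme.

\begin{lem}\label{integrable}
After shrinking $Z^\circ$, there is an isomorphism $\Lie A\simeq T^*Z^\circ$ under which the local sections of the period lattice of $A$ are closed $1$-forms.
\end{lem}

\begin{proof}
We first show that $\Lie\mathcal R_b\subset T^*_bB$ is the conormal space of $Z$, by the usual fixed point argument. By Borel's theorem, $\mathcal R_b$ has a fixed point in $M_b$. Hence, after shrinking $Z^\circ$, the fixed locus of $\mathcal R$ contains a smooth locally closed subvariety $\Phi$ which lies in a single symplectic leaf $S$ of $M$ and maps submersively onto $Z^\circ$.

Let $y\in\Phi$ lie over $b$, and let $f$ be a local function on $B$ with $df_b\in\Lie\mathcal R_b$. The Hamiltonian vector field of $\pi^*f$ vanishes at $y$, so $d(\pi^*f)$ vanishes on $T_yS$. Therefore $df_b$ vanishes on $d\pi(T_y\Phi)=T_bZ$. Since $\dim\mathcal R_b=n-d$, the claim follows. We obtain $\Lie A=T^*Z^\circ$, and $H_1(A_b,\BZ)$ is the image of $\Lambda_b$.

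By (S1), the map $T^*B_\reg\to\mathcal G$ is a local biholomorphism. So every element of $\Lambda_b$ extends to a holomorphic $1$-form near $b$ whose time-one flow is the identity. Over the locus of smooth fibers this form is a section of the period lattice, so it is closed by the Liouville--Arnold theorem. It is therefore closed everywhere, and so is its restriction to $Z^\circ$.
\end{proof}

\subsection{The monodromy group}
Let $Q$ be the polarization of $\CV$, and let $\Gamma\subset\mathrm{Sp}(\CV_{b,\BC})$ be the connected algebraic monodromy group.

\begin{prop}\label{monodromy}
There is a $Q$-orthogonal decomposition $\CV_{b,\BC}=V_0\oplus V_1\oplus\dots\oplus V_r$ such that $V_0$ is the space of $\Gamma$-invariants and $\Gamma=\prod_{a\geq1}\mathrm{Sp}(V_a)$.
\end{prop}

\begin{proof}
We pass to a finite \'etale cover of $Z^\circ$ on which the monodromy is contained in $\Gamma$, and we take $b$ general. By \cite[Section 4]{Del}, the group $\Gamma$ is semisimple, and the Hodge components of a flat tensor are flat.

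For $u\in T_bZ$, let $\theta_u:\CV_b^{1,0}\to\CV_b^{0,1}$ be the Higgs field, extended by zero on $\CV_b^{0,1}$. It annihilates all flat tensors, so $\theta_u\in\Lie\Gamma$. Lemma \ref{integrable} identifies $TZ^\circ$ with $\CV^{1,0}$, and this identification is a closed $1$-form with values in $\CV_\BC$. Thus $\theta_uv=\theta_vu$. Since also $\theta_u\in\fsp(\CV_{b,\BC})$, the Donagi--Markman form
\[
C(u,v,w)=Q(\theta_uv,w)
\]
is symmetric in all three arguments.

\medskip\noindent\emph{Step 1: the centralizer.}
Let $\mathfrak c$ be the centralizer of $\Gamma$ in $\fsp(\CV_{b,\BC})$. It is defined over $\BQ$ and stable under the Hodge decomposition, and its elements commute with every $\theta_u$. We claim that $\theta_uJ=0$ for $J\in\mathfrak c$.

If $J$ has type $(-1,1)$, this holds for reasons of type. If $J$ has type $(1,-1)$, then $\theta_uJ$ vanishes on $\CV_b^{1,0}$, and $\theta_uJ=J\theta_u$ vanishes on $\CV_b^{0,1}$. If $J$ has type $(0,0)$, then $C(u,Jv,w)=-C(u,v,Jw)$, and the symmetry of $C$ gives
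\[
C(u,Jv,w)=-C(u,v,Jw)=C(Ju,v,w)=-C(u,Jv,w).
\]
This proves the claim, and the proof applies at every point $b$.

Consequently, $\mathfrak c\cdot\CV$ is a rational subvariation with zero Higgs field. Its monodromy preserves a lattice and the Hodge metric, so it is finite, and $\Gamma$ acts trivially on it. Let $V'$ be the orthogonal complement of the nondegenerate subspace $V_0$. We have shown that the centralizer of $\Gamma$ in $\fsp(V')$ is zero.

\medskip\noindent\emph{Step 2: the irreducible summands.}
An irreducible summand of $V'$ of multiplicity $\mu$ contributes $\mathfrak{gl}_\mu$, $\fsp_\mu$, or $\fso_\mu$ to this centralizer, according as it is not self-dual, orthogonal, or symplectic. Hence $V'$ is an orthogonal sum of pairwise nonisomorphic irreducible symplectic representations $V_1,\dots,V_r$.

The algebra $\End_\Gamma(V')\simeq\BC^r$ has no nonzero nilpotents, so it is of type $(0,0)$. Thus each $V_a$ is a complex subvariation. Since $Q$ is nondegenerate on $V_a$, both of its Hodge pieces are nonzero. Since $V_a$ is irreducible, $V_a^{1,0}$ is not flat, and so $\theta$ is nonzero on $V_a$. The form $C(u,v,w)$ vanishes when $v$ and $w$ lie in different summands. By symmetry, $C$ is the direct sum of its restrictions to the $V_a^{1,0}$. These restrictions are therefore nonzero for $a\geq1$.

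\medskip\noindent\emph{Step 3: prolongation.}
Let $\mathfrak m_a$ be the image of $\Lie\Gamma$ in $\fsp(V_a)$. The linear map
\[
\tau:V_a\longrightarrow\mathfrak m_a,\qquad \tau(v)=\theta_{v^{1,0}}|_{V_a},
\]
is nonzero and satisfies $\tau(v)w=\tau(w)v$. In other words, $\mathfrak m_a$ has nonzero first prolongation. By the classification of Cartan and Kobayashi--Nagano \cite{KN}, an irreducible complex linear Lie algebra with nonzero first prolongation either contains the scalars, or is the full special linear or symplectic algebra. Hence $\mathfrak m_a=\fsp(V_a)$.

Finally, $\Lie\Gamma$ is a semisimple subalgebra of $\prod_a\fsp(V_a)$ which surjects onto each factor. Suppose that one of its simple ideals maps onto both $\fsp(V_a)$ and $\fsp(V_{a'})$. Then $V_a\simeq V_{a'}$, because all automorphisms of a symplectic Lie algebra are inner. Thus $a=a'$, and $\Lie\Gamma$ is the whole product.
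\end{proof}

\subsection{Proof of Theorem \ref{thmB} and Corollary \ref{corC}}
Part (a) of the theorem is Proposition \ref{monodromy}, with $\dim V_a=2d_a$ and $V_0=H^1(A_0,\BC)$. By Theorem \ref{thmA} (b) with $k=0$, and by \eqref{string},
\begin{equation}\label{border}
\dim\IH^j(Z,\CL_Z)=\dim\IH^0(Z,\CV_Z^j)=\dim\big(\CL_{Z,b}\otimes\textstyle\bigwedge^j\CV_b\big)^{\pi_1(Z^\circ,b)}.
\end{equation}
Let $G$ be the quotient of $\pi_1(Z^\circ,b)$ by the normal subgroup of elements which act trivially on $\CL_{Z,b}$ and through $\Gamma$ on $\CV_b$. This subgroup has finite index, and its image is Zariski dense in $\Gamma$. Let $\vartheta_a\in\bigwedge^2V_a$ be the bivector dual to $Q|_{V_a}$. The invariant theory of the symplectic group gives
\[
\big(\textstyle\bigwedge^*\CV_{b,\BC}\big)^\Gamma=\bigwedge^*V_0\otimes\displaystyle\bigotimes_{a=1}^r\BC[\vartheta_a]/(\vartheta_a^{d_a+1})\simeq H^*\big(A_0\times\BP^{d_1}\times\dots\times\BP^{d_r},\BC\big).
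\]
The monodromy normalizes $\Gamma$ and preserves $Q$, so $G$ preserves $V_0$ and permutes the $\vartheta_a$. Part (b) now follows from \eqref{border}.

Corollary \ref{corC} (a) is immediate. In the situation of Corollary \ref{corC} (b), the group $G$ acts trivially on $H^*(\BP^d)$. If $\mu$ is the multiplicity of the trivial local system in $\CL_Z$, we obtain
\[
\dim\IH^j(Z,\CL_Z)=\mu\dim H^j(\BP^d).
\]
Since $\IH^{2k}(Z,\BQ)\neq0$ for $0\leq k\leq d$, the trivial summands already contribute at least this much. Both assertions follow. \qed

\subsection{Examples}\label{examples}
The last two examples use the decomposition of the Hilbert--Chow morphism in \cite{GS}.
\begin{enumerate}
\item[(i)] Let $M\to\BP^1$ be an elliptic $K3$ surface. A point $b$ with reducible fiber is a support, and $H_{\{b\}}=H_{\{b\}}^{1,1}$ has Hodge type $(1,1)$. The full LLV algebra acts irreducibly on $H^*(M)$, so the passage to a subalgebra in Theorem \ref{thmD} is necessary.

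\item[(ii)] Let $S\to\BP^1$ be a non-isotrivial elliptic $K3$ surface with irreducible fibers, and consider $S^{[n]}\to\BP^n$. A partition of $n$ with $a_k$ parts equal to $k$ gives a support with normalization $\prod_k\mathrm{Sym}^{a_k}\BP^1$ and trivial $\CL_Z$. In Theorem \ref{thmB} all the $d_a$ equal $1$, and $G$ permutes the factors through $\prod_k\mathfrak S_{a_k}$.

\item[(iii)] Let $M\to\BP^2$ be the generalized Kummer fourfold of a product $E\times E'$ of elliptic curves, fibered by means of the projection to $E$. The divisors $2p+q$ on $E$ with sum zero form a support $Z$ with normalization $E$. Here $\CL_Z$ is trivial and $A_0$ is isogenous to $E'$. Theorem \ref{thmB} compares $\IH^*(Z)=H^*(E)$ with $H^*(E')$. So the abelian factor is needed, and the equality of Hodge numbers in Theorem \ref{thmA} (b) need not come from an isomorphism of rational Hodge structures.
\end{enumerate}

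\end{document}
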